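\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Bulk universality for Nikishin multiple orthogonal polynomials\\ on the real line and on starlike sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the local behavior in the bulk of the zeros and of the Christoffel--Darboux kernel of multiple orthogonal polynomials for Nikishin systems of any order, on the real line and on starlike sets. Consider a point where the distribution function of the first measure has a finite positive derivative and where the diagonal of the kernel tends to infinity. The second condition is automatic when the first measure has compact support. We prove that the rescaled kernel converges there to the sine kernel and that the zeros are asymptotically equally spaced. No regularity, Szeg\H{o} or continuity condition is needed. The other measures of the system are arbitrary, and the supports may be unbounded or touch one another. The result covers threefold symmetric Hahn-classical polynomials with Airy and Kummer weights, Muttalib--Borodin ensembles with parameter $1/r$, and the Cauchy two-matrix model.
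\end{abstract}

\section{Introduction and motivation}\label{sec:intro}

The subject of this paper is the behavior of multiple orthogonal polynomials on the scale of the distance between their zeros. We show that, for Nikishin systems, this behavior is universal under the same pointwise condition that governs ordinary orthogonal polynomials.

Let $\mu$ be a positive measure with infinite support and finite moments on a closed interval $\Delta$, whose interior we denote by $\Delta^\circ$. We write $\PP_N$ for the real polynomials of degree less than $N$. Given weights $v_1,\ldots,v_r$ and a multi-index $\vec n=(n_1,\ldots,n_r)$ of length $N=n_1+\cdots+n_r$, put
\begin{equation}\label{V}
V=\operatorname{span}\{t^iv_j(t):\ 0\leqslant i<n_j,\ 1\leqslant j\leqslant r\}.
\end{equation}
The \emph{type II multiple orthogonal polynomial} is the monic polynomial $P$ of degree $N$ with $\int PF\dd\mu=0$ for all $F\in V$. If $A_1,\ldots,A_N$ and $B_1,\ldots,B_N$ are bases of $\PP_N$ and $V$ with $\int A_iB_j\dd\mu=\delta_{i,j}$, then
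\[
K(x,y)=\sum_{i=1}^N A_i(x)B_i(y)
\]
is the \emph{Christoffel--Darboux kernel} \cite{DK}. It is the correlation kernel, with respect to $\mu$, of the \emph{multiple orthogonal polynomial ensemble}
\begin{equation}\label{ensemble}
\frac1{N!}\det[A_i(t_l)]_{i,l=1}^N\,\det[B_i(t_l)]_{i,l=1}^N\dd\mu(t_1)\cdots\dd\mu(t_N),
\end{equation}
see \cite{Bor,Kui}. In a \emph{Nikishin system} \cite{Nik} the weights are iterated Cauchy transforms of measures on a chain of intervals. The analogous construction on a star with $r+1$ rays produces $(r+1)$-fold symmetric polynomials satisfying
\begin{equation}\label{rec}
P_{n+1}(x)=xP_n(x)-\gamma_{n-r+1}P_{n-r}(x),\qquad \gamma_n>0,
\end{equation}
see \cite{DL,LGMD}. For $r=2$, Loureiro and Van Assche \cite{LVA} described all solutions of \eqref{rec} with the Hahn property. They found the weights on the star that carries the zeros, bounded the largest zero, and pointed out a connection with products of random matrices. Both the study of the zeros and this connection lead to the question of what happens near a fixed point $\xi$ of the support.

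For $r=1$ the answer is known. Lubinsky \cite{Lub09}, Simon \cite{Sim}, Totik \cite{Tot}, and Avila, Last and Simon \cite{ALS} obtained the sine kernel
\[
S(z)=\frac{\sin\pi z}{\pi z}
\]
under global hypotheses of regularity or ergodicity. Eichinger, Luki\'c and Simanek \cite{ELS} then showed that, for a determinate moment problem, it suffices to assume
\begin{equation}\label{D}
\lim_{s\to0^+}\frac{\mu([\xi,\xi+s])}{s}=\lim_{s\to0^+}\frac{\mu([\xi-s,\xi])}{s}=f\in(0,\infty).
\end{equation}
By Eichinger, Luki\'c and Woracek \cite{ELW}, this condition is essentially necessary as well.

For $r\geqslant2$ the kernel is not symmetric and the recurrence matrix is not self-adjoint, so these arguments do not apply as they stand. The local results for Nikishin systems that we know of concern analytic or explicit weights, and rest on Riemann--Hilbert analysis or on contour integrals; see for instance \cite{BGS13,LWZ}. For general measures the available results are global. They give the limiting distribution of the zeros and ratio asymptotics \cite{GRS,LGLL,LGMD}, and the weak limit of $K(x,x)\dd\mu(x)/N$ \cite{SV}.

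Our main result, Theorem \ref{thm:main}, says that \eqref{D} is sufficient for Nikishin systems of every order. If $\lambda=fK(\xi,\xi)$ tends to infinity, then
\[
\det\left[\frac{K(\xi+a_i/\lambda,\ \xi+a_j/\lambda)}{K(\xi,\xi)}\right]_{i,j=1}^k\longrightarrow\det\big[S(a_i-a_j)\big]_{i,j=1}^k ,
\]
and consecutive zeros of $P$ near $\xi$ are at distance $(1+o(1))/\lambda$. In particular, for a classical Nikishin system on bounded intervals, this holds along every sequence of multi-indices with $N\to\infty$, at almost every point where the density of $\mu$ is positive.

In Section \ref{sec:2} we show that each section $K(\cdot,\eta)$ is exactly a section of an ordinary Christoffel--Darboux kernel, for a rational modification of $\mu$ that depends on $\eta$. We also prove, by means of Bloch's theorem, that any two sections have nearly the same logarithmic derivative. In Section \ref{sec:3} we find the scaling limit of a single section and combine these facts. The three cases to which the theorem applies are worked out in Sections \ref{sub:line}--\ref{sub:cauchy}.

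Three ideas come from earlier work. The passage to a rational weight through the zeros of a function of the second kind is classical for the polynomials $P$ \cite{Nik,GRS}. Rescaling the Cauchy transform of $\mu$ at $\xi$ is the idea of \cite{ELS}. The recognition of $S$ through an extremal property of entire functions goes back to \cite{Lub08}. Universality for varying and rational weights under global hypotheses was proved in \cite{LL,DeLu}. Those results cannot be used here, since we know nothing about the distribution of the poles.

\section{Sections of the Christoffel--Darboux kernel}\label{sec:2}

We first isolate the one property of Nikishin systems that we need. A polynomial $Q$ is called \emph{admissible} if all its zeros are real and $Q>0$ on $\Delta$. A \emph{test measure} is a real measure $T\mu+\sum c_i\delta_{\eta_i}$, where $T$ is a polynomial and the sum is finite, with $\eta_i\in\Delta^\circ$.

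\begin{definition}\label{def:red}
Let $V$ be an $N$-dimensional space of real functions that are continuous on $\Delta^\circ$ and at the atoms of $\mu$, and whose products with polynomials are $\mu$-integrable. We call $V$ \textbf{reducible} if, for every test measure $\rho$ that annihilates $V$, there is an admissible $Q$ with $\deg Q\leqslant N$ such that $\rho$ annihilates $\PP_N/Q$.
\end{definition}

The polynomial $Q$ is allowed to depend on $\rho$. Each space $\PP_N/Q$ with $Q$ admissible and $\deg Q\leqslant N$ is trivially reducible.

Let $V$ be reducible. If $T\in\PP_N$ and $T\mu$ annihilates $V$, then $\int T^2Q^{-1}\dd\mu=0$ and so $T=0$. Hence $P$ and $K$ exist and are unique. Moreover, no nonzero measure on $N$ points annihilates $\PP_N/Q$. Therefore $V$ is a Chebyshev system on $\Delta^\circ$, and \eqref{ensemble} is a probability measure.

Reducible spaces are produced by Cauchy transforms. Recall that a \emph{Markov system} is a finite sequence of functions all of whose initial segments are Chebyshev systems.

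\begin{lemma}\label{lem:step}
Let $\Delta'$ be a closed interval with at most one point in common with $\Delta$, and let $\sigma$ be a positive measure on $\Delta'$ with infinite support. Assume that the common point, if any, is not an atom of $\mu$ or $\sigma$. Let $g_1,\ldots,g_M$ be functions of constant sign, continuous on $\Delta'^\circ$ and at the atoms of $\sigma$, such that
\[
\widehat g_i(t)=\int\frac{g_i(u)\dd\sigma(u)}{t-u}
\]
converges for $t\in\Delta^\circ$. Let $p$ and $e_1,\ldots,e_M$ be integers with $0\leqslant e_i\leqslant p$, and suppose that $u^{e_1}g_1,\ldots,u^{e_M}g_M$ is a Markov system on $\Delta'^\circ$. Then the $N=p+M$ functions
\begin{equation}\label{stepbasis}
1,\ t,\ \ldots,\ t^{p-1},\quad t^{e_1}\widehat g_1(t),\ \ldots,\ t^{e_M}\widehat g_M(t)
\end{equation}
form a Chebyshev system on $\Delta^\circ$. If their products with polynomials are $\mu$-integrable, then their span is reducible.
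\end{lemma}

\begin{proof}
Let $\rho$ be a test measure that annihilates \eqref{stepbasis}, and put $\Psi(u)=\int(t-u)^{-1}\dd\rho(t)$ for $u\in\Delta'\setminus\Delta$. Since $\rho$ annihilates $\PP_p$, we have $u^e\Psi(u)=\int t^e(t-u)^{-1}\dd\rho(t)$ for $0\leqslant e\leqslant p$. Hence
\begin{equation}\label{secondorth}
\int u^{e_i}g_i(u)\Psi(u)\dd\sigma(u)=\int t^{e_i}\widehat g_i(t)\dd\rho(t)=0,\qquad 1\leqslant i\leqslant M.
\end{equation}
Fubini's theorem applies because $g_i(u)/(t-u)$ has constant sign.

Suppose that $\Psi$ has fewer than $M$ zeros in $\Delta'^\circ$, and let $l<M$ be the number of its sign changes there. Some combination $F$ of the first $l+1$ functions $u^{e_i}g_i$ changes sign at these $l$ points and has no other zero in $\Delta'^\circ$. Then $F\Psi$ has constant sign $\sigma$-almost everywhere, and its integral is zero by \eqref{secondorth}. So it vanishes on the infinite set $\operatorname{supp}\sigma\cap\Delta'^\circ$, which is a contradiction.

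Thus $\Psi$ has distinct zeros $y_1,\ldots,y_M$ in $\Delta'^\circ$. The measure $\rho$ annihilates $\PP_p$ and the functions $1/(t-y_j)$. Together they span $\PP_N/Q$, where $Q=\pm\prod_j(t-y_j)$ is admissible. This proves reducibility. For measures $\rho$ on $N$ points of $\Delta^\circ$ the argument needs no integrability with respect to $\mu$, and it gives the Chebyshev property.
\end{proof}

For $w=1/Q$ with $Q$ admissible, let $p_0,p_1,\ldots$ be the orthonormal polynomials of $w\mu$, and let $K_w(x,y)=\sum_{k<N}p_k(x)p_k(y)$. We recall from \cite[Ch.~I]{Fr} that, for real $\eta$,
\begin{equation}\label{CD}
(x-\eta)K_w(x,\eta)=a_N\big(p_N(x)p_{N-1}(\eta)-p_{N-1}(x)p_N(\eta)\big),\qquad a_N>0.
\end{equation}
The zeros $x_j$ of this polynomial are real and simple, and
\begin{equation}\label{quad}
\int T\,w\dd\mu=\sum_j\frac{T(x_j)}{K_w(x_j,x_j)}\qquad\text{for }\deg T\leqslant 2N-3 .
\end{equation}

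\begin{lemma}\label{lem:section}
Let $V$ be reducible and $\eta\in\Delta^\circ$. There is an admissible $Q_\eta$ of degree at most $N$ such that, with $w=1/Q_\eta$,
\begin{equation}\label{section}
K(x,\eta)=K_w(x,\eta)\,w(\eta)\qquad\text{for all }x.
\end{equation}
Likewise, $P$ is the monic orthogonal polynomial of degree $N$ for $\mu/Q$, with some admissible $Q$ of degree at most $N$. In particular $K(\eta,\eta)>0$, and $K(\cdot,\eta)$ and $P$ have only real zeros.
\end{lemma}

\begin{proof}
The test measure $K(\cdot,\eta)\mu-\delta_\eta$ annihilates $V$, and hence some space $\PP_N/Q_\eta$. This means that $\int K(t,\eta)T(t)w(t)\dd\mu(t)=T(\eta)w(\eta)$ for all $T\in\PP_N$, which is \eqref{section}. For $P$ use the test measure $P\mu$.
\end{proof}

Lemma \ref{lem:section} gives no relation between the weights that belong to different points $\eta$. The next result supplies the link. We write $\C_+$ for the open upper half-plane.

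\begin{proposition}\label{prop:bloch}
There is an absolute constant $C_0$ with the following property. If $V$ is reducible, and $R$ and $\widetilde R$ are any two of the polynomials $P$ and $K(\cdot,\eta)$, $\eta\in\Delta^\circ$, then
\begin{equation}\label{bloch}
\left|\frac{R'(z)}{R(z)}-\frac{\widetilde R'(z)}{\widetilde R(z)}\right|\leqslant\frac{C_0}{\Im z},\qquad z\in\C_+ .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $R$ and $\widetilde R$ are not proportional. We claim that a nontrivial real combination $T=cR+\widetilde c\widetilde R$ has at most one zero in $\C_+$. Otherwise $T=T_1D$, where $D$ has degree $4$ and is positive on $\R$.

If $R=K(\cdot,\eta)$ and $\widetilde R=K(\cdot,\widetilde\eta)$, then $T\mu-c\delta_\eta-\widetilde c\delta_{\widetilde\eta}$ annihilates $V$, and hence some $\PP_N/Q$. The polynomial $(t-\eta)^2(t-\widetilde\eta)^2T_1$ belongs to $\PP_N$, so that
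\[
\int (t-\eta)^2(t-\widetilde\eta)^2\,T_1(t)^2\,\frac{D(t)}{Q(t)}\dd\mu(t)=0 .
\]
This is impossible. If $\widetilde R=P$, the same argument works with $T\mu-c\delta_\eta$ and $(t-\eta)^2T_1$. The claim follows.

By Lemma \ref{lem:section}, $L=\log(R/\widetilde R)$ is analytic in $\C_+$. Apply Bloch's theorem \cite[Ch.~XII]{Con} on the disc with center $z$ and radius $\Im z$. It shows that $L(\C_+)$ contains a disc of radius $b_0|L'(z)|\Im z$, where $b_0>0$ is an absolute constant. A disc of radius larger than $2\pi$ contains two points with the same real part and with imaginary parts in $2\pi\mathbb Z$. In that case $R/\widetilde R$ would take the same positive value at two points of $\C_+$, contrary to the claim. So \eqref{bloch} holds with $C_0=2\pi/b_0$.
\end{proof}

\section{The sine kernel and the spacing of the zeros}\label{sec:3}

From now on $\xi\in\Delta^\circ$ is a point where \eqref{D} holds, and $\delta=\min\{1,\operatorname{dist}(\xi,\R\setminus\Delta)\}$.

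We need an approximate square root of an admissible polynomial $Q$. Let $\alpha<\beta$ be the endpoints of $\Delta$, possibly infinite. Let $y_1\geqslant y_2\geqslant\cdots$ be the zeros of $Q$ to the left of $\Delta$, and $y_1'\leqslant y_2'\leqslant\cdots$ those to the right. Define
\begin{equation}\label{qh}
q(t)=\prod_{j\ \mathrm{odd}}(t-y_j)\prod_{j\ \mathrm{odd}}(y_j'-t),\qquad h=\frac{q^2}{Q}.
\end{equation}
If $\deg Q\leqslant N$ and $N\geqslant4$, then $\deg q\leqslant N/2+1\leqslant N-1$. The logarithmic derivative of $h$ is a difference of two alternating sums with decreasing terms, so
\[
-\frac1{\beta-t}\leqslant\frac{h'(t)}{h(t)}\leqslant\frac1{t-\alpha},\qquad t\in\Delta^\circ.
\]
Consequently, uniformly in $Q$,
\begin{equation}\label{hbound}
\lim_{t\to\xi}\frac{h(t)}{h(\xi)}=1\qquad\text{and}\qquad\frac{h(t)}{h(\xi)}\leqslant1+\frac{|t-\xi|}{\delta},\quad t\in\Delta .
\end{equation}
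The measure $\widetilde\mu=(1+|t-\xi|/\delta)\mu$ is finite, and \eqref{D} gives a constant $C$ with
\begin{equation}\label{linear}
\widetilde\mu([\xi-s,\xi+s])\leqslant Cs\qquad\text{for all }s>0 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\xi\in\Delta^\circ$ satisfy \eqref{D}. Let $V_n$ be reducible spaces of dimensions $N_n\geqslant4$, with kernels $K_n$ and type II polynomials $P_n$. Assume that
\[
\lambda_n=fK_n(\xi,\xi)\to\infty .
\]
Let $q_n$ be the polynomial \eqref{qh} attached to the polynomial $Q_\xi$ of Lemma \ref{lem:section} for $V_n$. Then the following statements hold.
\begin{enumerate}
\item[(a)] Uniformly for $a$ in compact subsets of $\C$ and $b$ in compact subsets of $\R$,
\[
\frac{q_n(\xi+b/\lambda_n)}{q_n(\xi+a/\lambda_n)}\ \frac{K_n(\xi+a/\lambda_n,\ \xi+b/\lambda_n)}{K_n(\xi,\xi)}\longrightarrow\frac{\sin\pi(a-b)}{\pi(a-b)} .
\]
\item[(b)] There are constants $C_n\neq0$ and a bounded real sequence $b_n$ such that, locally uniformly in $\C$,
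\[
C_n\frac{P_n(\xi+a/\lambda_n)}{q_n(\xi+a/\lambda_n)}-\sin\pi(a-b_n)\longrightarrow0 .
\]
If the zeros of $P_n$ are labelled $\cdots<x_{n,-1}<\xi\leqslant x_{n,0}<x_{n,1}<\cdots$, then for every fixed $k\in\mathbb Z$
\[
\lambda_n(x_{n,k+1}-x_{n,k})\longrightarrow1 .
\]
\item[(c)] If $t_1,\ldots,t_{N_n}$ are distributed according to \eqref{ensemble}, then the point process $\{\lambda_n(t_l-\xi)\}$ converges in distribution to the sine process.
\end{enumerate}
\end{theorem}

The hypothesis on $\lambda_n$ says that the mean density of the ensemble at $\xi$ tends to infinity. It can usually be checked from $\mu$ alone.

\begin{proposition}\label{prop:infty}
Suppose that $N_n\to\infty$ and that the Hamburger moment problem for $(1+|t|)\mu$ is determinate. Then $\lambda_n\to\infty$. This is the case if $\Delta$ is bounded, or if $\Delta$ is a half-line and $\int\e^{\varepsilon\sqrt{|t|}}\dd\mu<\infty$ for some $\varepsilon>0$. If $\Delta$ is bounded, then $\lambda_n\geqslant cN_n$ for some $c>0$.
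\end{proposition}

\begin{proof}
By \eqref{section}, $K(\xi,\xi)$ is the maximum of $T(\xi)^2w(\xi)/\int T^2w\dd\mu$ over nonzero $T\in\PP_N$. Taking $T=qT_1$ and using \eqref{hbound}, we get
\[
K(\xi,\xi)\geqslant\frac{T_1(\xi)^2}{\int T_1^2\dd\widetilde\mu}\qquad\text{whenever }\deg T_1\leqslant N/2-2 .
\]
For a determinate measure without an atom at $\xi$, the maximum of such quotients tends to infinity with the degree \cite[Ch.~2]{Akh}. Since $\widetilde\mu$ is comparable to $(1+|t|)\mu$, the first claim follows.

On a half-line, the exponential bound gives Carleman's condition for the Stieltjes problem. Stieltjes determinacy implies Hamburger determinacy when the endpoint is not an atom \cite[Ch.~8]{Sch}, and this can be arranged by enlarging the half-line.

If $\Delta$ is bounded, take a Chebyshev polynomial of odd degree $m\approx N/2$ on an interval centered at $\xi$ that contains $\Delta$, and divide it by $t-\xi$. After normalization this gives $T_1(\xi)=1$ and $|T_1(t)|\leqslant C/(1+m|t-\xi|)$ on $\Delta$. By \eqref{linear}, $\int T_1^2\dd\widetilde\mu=O(1/m)$.
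\end{proof}

The proof of Theorem \ref{thm:main} requires two lemmas. In both we use that, for analytic $F$, the value of $\log|F|$ at a point is at most its average over a disc. This has two consequences. A sequence with locally bounded area integrals of $\log^+|F_n|$ is a normal family. Also, since $\log|\Im z|$ is locally integrable, a negative power of $|\Im z|$ in a bound for $|F|$ can be removed near the real axis at the cost of a constant.

\begin{lemma}\label{lem:local}
For each $n$, let $N_n\geqslant4$, let $Q_n$ be admissible with $\deg Q_n\leqslant N_n$, and let $q_n$ be given by \eqref{qh}. For $\eta_n\in\Delta^\circ$ put $w_n=1/Q_n$ and $R_n(x)=K_{w_n}(x,\eta_n)w_n(\eta_n)$. Suppose that
\[
s_n\to0^+,\qquad\eta_n-\xi=O(s_n),\qquad fs_nR_n(\eta_n)\to\kappa\in[0,\infty).
\]
Then, locally uniformly in $\C$,
\[
F_n(z):=\frac{R_n(\eta_n+s_nz)}{R_n(\eta_n)}\,\frac{q_n(\eta_n)}{q_n(\eta_n+s_nz)}\longrightarrow S(\kappa z).
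\]
\end{lemma}

\begin{proof}
\emph{Step 1: an identity.} We drop the index $n$ for a moment. Let $x_j$ be the nodes in \eqref{quad}, and put
\[
\Phi(t)=\frac{R(t)q(\eta)}{R(\eta)q(t)},\qquad\nu=\frac{R(\eta)}{h(\eta)}\,h\mu,\qquad\nu^*=\frac{R(\eta)}{h(\eta)}\sum_j\frac{q(x_j)^2}{K_w(x_j,x_j)}\,\delta_{x_j}.
\]
Since $h=q^2w$, we have $\nu^*(\{\eta\})=1$, and the reproducing property of $K_w$ gives $\int\Phi^2\dd\nu=1$. For nonreal $z$, the function $q(t)^2(\Phi(t)^2-\Phi(z)^2)/(t-z)$ is a polynomial in $t$ of degree at most $2N-3$. The polynomial $q\Phi$ vanishes at all nodes other than $\eta$. Hence \eqref{quad} yields
\[
\Phi(z)^2\left(\int\frac{\dd\nu(t)}{t-z}-\int\frac{\dd\nu^*(t)}{t-z}\right)=\int\frac{\Phi(t)^2\dd\nu(t)}{t-z}-\frac1{\eta-z}.
\]
Let $\nu_n$ and $\nu_n^*$ be the images of $\nu$ and $\nu^*$ under $t\mapsto(t-\eta_n)/s_n$. With the real constant $c_n=\int t(1+t^2)^{-1}\dd\nu_n$, set
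\[
m_n(z)=\int\frac{\dd\nu_n(t)}{t-z}-c_n,\qquad m_n^*(z)=\int\frac{\dd\nu_n^*(t)}{t-z}-c_n .
\]
Both functions map $\C_+$ into itself. The identity becomes
\begin{equation}\label{key}
F_n(z)^2\big(m_n(z)-m_n^*(z)\big)=G_n(z):=\int\frac{F_n(t)^2\dd\nu_n(t)}{t-z}+\frac1z .
\end{equation}
Write $y=\Im z>0$. Since $F_n^2\nu_n$ is a probability measure, we have $|G_n(z)|\leqslant2/y$ and
\[
z^2G_n(z)=\int\frac{t^2F_n(t)^2\dd\nu_n(t)}{t-z}-\int tF_n(t)^2\dd\nu_n(t).
\]
The right-hand side has positive imaginary part. Therefore $m_n-m_n^*$ has no zeros in $\C_+$.

By \eqref{D} and \eqref{hbound}, $\nu_n$ converges vaguely to $\kappa\dd t$. By \eqref{hbound} and \eqref{linear}, $\nu_n([-L,L])\leqslant C(1+L)$ for all $L>0$, with $C$ independent of $n$. It follows that $m_n\to i\pi\kappa$ locally uniformly in $\C_+$. The unit atom of $\nu_n^*$ at the origin gives
\begin{equation}\label{atom}
\Im m_n^*(z)\geqslant y/|z|^2 .
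\end{equation}

\emph{Step 2: compactness.} The function
\[
\varphi_n=\frac1{m_n^*+i}-\frac1{m_n+i}
\]
has no zeros in $\C_+$, and it satisfies $|\varphi_n|\leqslant2$ and $|\varphi_n|\leqslant|m_n-m_n^*|$. So $U_n=\log(2/|\varphi_n|)$ is a nonnegative harmonic function in $\C_+$, and \eqref{key} gives
\[
2\log|F_n(z)|\leqslant U_n(z)+\log(1/y).
\]
At $y_0=1/(2\pi\kappa+2)$ we have $|m_n(iy_0)+i|^{-1}\to2y_0$, whereas $|m_n^*(iy_0)+i|^{-1}\leqslant y_0$ by \eqref{atom}. Thus $U_n(iy_0)$ is bounded. By the Herglotz representation, the area integrals of $U_n$ over any fixed half-disc $\{|z|<L,\ y>0\}$ are bounded too.

The functions $F_n$ are real on $\R$, and their poles tend to infinity. Hence they form a normal family on every disc. Pass to a subsequence along which $F_n\to F$. Then $F$ is entire, $F(0)=1$, and $F$ has only real zeros by Hurwitz's theorem. It remains to prove that $F(z)=S(\kappa z)$.

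\emph{Step 3: the limit.} The probability measures $F_n^2\nu_n$ converge vaguely to $\kappa F^2\dd t$. Therefore
\begin{equation}\label{L2}
\kappa\int_\R F(t)^2\dd t\leqslant1,\qquad G_n(z)\to G(z)=\kappa\int_\R\frac{F(t)^2\dd t}{t-z}+\frac1z .
\end{equation}
By \eqref{key}, $m_n^*$ converges in $\C_+$ to a function $m^*$ with
\begin{equation}\label{keylim}
F^2\,(i\pi\kappa-m^*)=G .
\end{equation}
The measure $\nu_n^*$ is carried by the zeros of $zF_n(z)$, and $F_n$ has no zeros in a fixed neighborhood of the origin. So the representing measure of $m^*$ is carried by the zeros of $zF(z)$ and has mass exactly $1$ at the origin. In other words, $m^*$ is meromorphic in $\C$ and real on $\R$, with residue $-1$ at $0$.

If $\kappa=0$, then \eqref{atom} and \eqref{keylim} give $|F(z)|^2\leqslant|z|/|y|$. Hence $F(z)=O(|z|^{1/2})$, and $F\equiv1$.

Now let $\tau=\pi\kappa>0$. By Hurwitz's theorem, $m^*$ omits the value $i\tau$ in $\C_+$. The function $\Theta=(m^*-i\tau)/(m^*+i\tau)$ is therefore free of zeros and bounded by $1$ in $\C_+$. It is analytic and unimodular on $\R$, and $\Theta(0)=1$. The nonnegative harmonic function $-\log|\Theta|$ vanishes on $\R$, so it is a multiple of $y$. This gives $\Theta(z)=\e^{2i\tau'z}$ and $m^*(z)=-\tau\cot\tau'z$ for some $\tau'>0$. The residue at $0$ forces $\tau'=\tau$.

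Now \eqref{keylim} reads $F(z)^2=\tau^{-1}G(z)\e^{-i\tau z}\sin\tau z$, whence
\[
|F(z)|^2\leqslant\frac{2\e^{2\tau|y|}}{\tau|y|}.
\]
Thus $F$ has exponential type at most $\pi\kappa$, and $F\in L^2(\R)$ by \eqref{L2}. By the Paley--Wiener theorem and the Cauchy--Schwarz inequality, $F(0)^2\leqslant\kappa\int_\R F^2\dd t$, with equality only for multiples of $S(\kappa z)$. Since $F(0)=1$, \eqref{L2} shows that equality holds.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $(Q_n,\eta_n)$ and $(\widetilde Q_n,\widetilde\eta_n)$ satisfy the hypotheses of Lemma \ref{lem:local} with the same $s_n$, and with limits $\kappa$ and $\widetilde\kappa$. Suppose that $R_n$ and $\widetilde R_n$ satisfy \eqref{bloch} with some constant independent of $n$. Then $\kappa=\widetilde\kappa$ and, locally uniformly in $\C$,
\[
\frac{\widetilde q_n(\xi+s_nz)}{q_n(\xi+s_nz)}\,\frac{q_n(\xi)}{\widetilde q_n(\xi)}\longrightarrow1 .
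\]
\end{lemma}

\begin{proof}
We may pass to a subsequence along which $b_n=(\eta_n-\xi)/s_n$ and $\widetilde b_n=(\widetilde\eta_n-\xi)/s_n$ converge. Let $g_n$ be the logarithmic derivative, with respect to $z$, of $(\widetilde q_n/q_n)(\xi+s_nz)$. It is analytic for $|z|<\delta/s_n$ and real for real $z$. The hypothesis \eqref{bloch} says that
\begin{equation}\label{gn}
\left|g_n(z)+\frac{\widetilde F_n'}{\widetilde F_n}(z-\widetilde b_n)-\frac{F_n'}{F_n}(z-b_n)\right|\leqslant\frac C{|y|},\qquad y=\Im z\neq0 .
\end{equation}
The functions $F_n$ and $\widetilde F_n$ have only real zeros, and they converge locally uniformly to nonzero limits. So their logarithmic derivatives are $O(1/|y|)$ on each fixed disc, uniformly for large $n$. The same is then true of $g_n$, and the $g_n$ form a normal family. Let $g$ be a subsequential limit; it is entire.

In $\C_+$, the logarithmic derivative of $S(\kappa z)$ differs from $-i\pi\kappa$ by at most $2/y$. Hence \eqref{gn} implies
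\[
|g(z)-i\pi(\widetilde\kappa-\kappa)|\leqslant\frac{C+4}{y},\qquad z\in\C_+ .
\]
By symmetry $|g|\leqslant\pi|\widetilde\kappa-\kappa|+(C+4)/|y|$ in the whole plane. So $g$ is bounded, and therefore constant. Letting $y\to\infty$ gives $g=i\pi(\widetilde\kappa-\kappa)$. But $g$ is real on $\R$, so $\widetilde\kappa=\kappa$ and $g=0$. Thus $g_n\to0$, and the result follows by integration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Put $s_n=1/\lambda_n$ and fix $B>0$. We first show that
\begin{equation}\label{diag}
\frac{K_n(\eta,\eta)}{K_n(\xi,\xi)}\to1\qquad\text{uniformly for }|\eta-\xi|\leqslant Bs_n .
\end{equation}
Suppose this fails. The quotient is continuous in $\eta$ and equals $1$ at $\xi$. So, along a subsequence, there are points $\eta_n$ in this range where it takes a fixed value $\widetilde\kappa\in(0,2)$ different from $1$. By Lemma \ref{lem:section}, the sections $K_n(\cdot,\xi)$ and $K_n(\cdot,\eta_n)$ satisfy the hypotheses of Lemma \ref{lem:local}, with limits $1$ and $\widetilde\kappa$. By Proposition \ref{prop:bloch} they satisfy \eqref{bloch}. This contradicts Lemma \ref{lem:compare}.

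Now let $b_n$ be any bounded real sequence and $\eta_n=\xi+s_nb_n$. Let $\widetilde q_n$ be attached to $Q_{\eta_n}$. By \eqref{diag}, Lemma \ref{lem:local} applies with $\kappa=1$ and gives
\[
\frac{\widetilde q_n(\eta_n)}{\widetilde q_n(\xi+s_na)}\,\frac{K_n(\xi+s_na,\eta_n)}{K_n(\xi,\xi)}-S(a-b_n)\longrightarrow0
\]
locally uniformly in $a$. By Lemma \ref{lem:compare} we may replace $\widetilde q_n$ by $q_n$. Since $b_n$ was arbitrary, this proves (a).

(b) By Lemma \ref{lem:section}, $P_n$ is the monic orthogonal polynomial for some measure $\mu/Q_n^*$. It is therefore also the type II polynomial of the reducible space $V_n^*=\PP_{N_n}/Q_n^*$. The kernel of this space is $K_n^*(x,y)=K_w(x,y)w(y)$ with $w=1/Q_n^*$.

Proposition \ref{prop:bloch}, applied to $V_n$ and to $V_n^*$, compares each of $K_n(\cdot,\xi)$ and $K_n^*(\cdot,\xi)$ with $P_n$. So these two sections satisfy \eqref{bloch} with the constant $2C_0$. Put $\lambda_n^*=fK_n^*(\xi,\xi)$ and $s_n=1/\max\{\lambda_n,\lambda_n^*\}$. Apply Lemma \ref{lem:compare} along subsequences on which $s_n\lambda_n$ and $s_n\lambda_n^*$ converge. We find that $\lambda_n^*/\lambda_n\to1$, and that $q_n^*/q_n$, normalized at $\xi$, tends to $1$ on the scale $1/\lambda_n$. Hence (a) holds for $K_n^*$ with the same $\lambda_n$ and $q_n$.

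In particular, $K_n^*(\cdot,\xi)$ has a zero $x_n^+$ with $\lambda_n(x_n^+-\xi)\to1$. If $P_n$ had no zero in $[\xi,x_n^+]$, then $p_{N-1}/p_N$ would be strictly monotone on this interval. By \eqref{CD} it would also take equal values at the two ends, which is absurd. So $P_n$ has a zero $\eta_n=\xi+b_n/\lambda_n$ with $b_n$ bounded. By \eqref{CD} again, $P_n(x)$ is a constant multiple of $(x-\eta_n)K_n^*(x,\eta_n)$. The asymptotic formula now follows from (a) for $K_n^*$, and the spacing follows from Hurwitz's theorem.

(c) The rescaled process is determinantal with respect to the image of $K_n(\xi,\xi)\mu$ under $t\mapsto\lambda_n(t-\xi)$. By \eqref{D}, this image converges vaguely to Lebesgue measure. The factors $q_n$ cancel in determinants, so the left-hand side of (a) is a correlation kernel. For a continuous function $\psi$ with compact support, the expectation of $\prod_l\big(1+\psi(\lambda_n(t_l-\xi))\big)$ is the Fredholm series of this kernel. By (a) the series converges term by term to that of the sine kernel, and Hadamard's inequality provides a summable majorant.
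\end{proof}

\begin{remark}
If $\Delta$ is bounded, then the first two derivatives of $\log q_n$ are $O(N_n)=O(\lambda_n)$ near $\xi$. The quotient of the $q_n$ in (a) can then be replaced by $\e^{c_n(b-a)}$, where $c_n=q_n'(\xi)/(\lambda_nq_n(\xi))$ is bounded.
\end{remark}

\begin{remark}\label{rem:theta}
Suppose that $V=\theta V^*$, where $\theta$ is positive and continuous on $\Delta^\circ$, and $V^*$ is reducible with respect to $\theta\mu$. Then $V$ and $V^*$ have the same type II polynomial and the same ensemble, and $K(x,y)=K^*(x,y)\theta(y)$. The measure $\theta\mu$ satisfies \eqref{D} with $f\theta(\xi)$ in place of $f$, so the scale $\lambda$ is the same as well. Hence Theorem \ref{thm:main} remains true for spaces $V_n=\theta_nV_n^*$, where $\theta_n$ ranges over a finite set of such functions.
\end{remark}

We now turn to the three cases. In the first two, $\sigma_1=\mu,\sigma_2,\ldots,\sigma_r$ are positive measures with infinite support on closed intervals $\Delta_1=\Delta,\Delta_2,\ldots,\Delta_r$. Two consecutive intervals have at most one point in common, and such a point is not an atom of either measure. We assume that the integrals defining the weights $v_{k,j}$ below converge on $\Delta_k^\circ$, and that the measures $v_{1,j}\mu$ have finite moments. No moment condition is imposed on $\sigma_2,\ldots,\sigma_r$.

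\subsection{Case I: Nikishin systems on the real line}\label{sub:line}

Define
\[
v_{k,k}=1,\qquad v_{k,j}(t)=\int\frac{v_{k+1,j}(u)\dd\sigma_{k+1}(u)}{t-u},\qquad1\leqslant k<j\leqslant r .
\]
Each $v_{k,j}$ has constant sign on $\Delta_k$. The Nikishin system consists of the measures $v_{1,j}\mu$. We write $V_{\vec n}$ for the space \eqref{V} with $v_j=v_{1,j}$.

\begin{corollary}\label{cor:line}
Consider a sequence of multi-indices with $N\to\infty$, in one of the following situations.
\begin{enumerate}
\item[(a)] The multi-indices satisfy $n_1\geqslant\cdots\geqslant n_r$, as they do on the step line. The order $r$ and the measures $\sigma_2,\ldots,\sigma_r$ may change along the sequence.
\item[(b)] The multi-indices are arbitrary, the system is fixed, the intervals are bounded, and consecutive intervals are disjoint.
\end{enumerate}
Then the conclusions of Theorem \ref{thm:main} hold at every $\xi\in\Delta^\circ$ where \eqref{D} holds and $K(\xi,\xi)\to\infty$. If $\Delta$ is bounded, they hold at every $\xi\in\Delta^\circ$ satisfying \eqref{D}, and so at almost every point where the density of $\mu$ is positive.
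\end{corollary}

\begin{proof}
(a) We show by downward induction on $k$ that, whenever $n_k\geqslant\cdots\geqslant n_r$, the functions $t^iv_{k,j}$ with $j\geqslant k$ and $i<n_j$ form a Chebyshev system on $\Delta_k^\circ$. For $k=r$ they are monomials.

Assume the statement for $k+1$. Order the functions $u^iv_{k+1,j}$ first by $i$ and then by $j$. Every initial segment corresponds to a nonincreasing multi-index, so they form a Markov system. Lemma \ref{lem:step} applies with $p=n_k$, the functions $v_{k+1,j}$ and the exponents $i<n_j\leqslant p$. It gives the statement for $k$, and for $k=1$ it shows that $V_{\vec n}$ is reducible.

(b) We use a theorem of Fidalgo Prieto and L\'opez Lagomasino \cite[Theorem 1.3]{FL}. For every $\vec n$ it provides an index $j$ and a second Nikishin system on $\Delta$ such that $V_{\vec n}=v_{1,j}V^*$. Here $V^*$ is the space of the second system for the nonincreasing rearrangement of $\vec n$. By (a), $V^*$ is reducible with respect to $|v_{1,j}|\mu$, and Remark \ref{rem:theta} applies.

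The last assertion follows from Proposition \ref{prop:infty} and Lebesgue's differentiation theorem.
\end{proof}

\subsection{Case II: Nikishin systems on starlike sets}\label{sub:star}

Following L\'opez-Garc\'ia and Mi\~na-D\'iaz \cite{LGMD}, we work in the variable $t=x^{r+1}$. Let $\Delta_k\subset[0,\infty)$ for odd $k$ and $\Delta_k\subset(-\infty,0]$ for even $k$, and define
\[
v_{k,k}=1,\qquad v_{k,j}(t)=t\int\frac{v_{k+1,j}(u)\dd\sigma_{k+1}(u)}{t-u},\qquad1\leqslant k<j\leqslant r .
\]
The orthogonality functionals $u_0,\ldots,u_{r-1}$ on the star have the moments
\[
\langle u_j,x^{j+(r+1)s}\rangle=\int t^sv_{1,j+1}(t)\dd\mu(t),\qquad s\geqslant0,
\]
and all their other moments vanish. Put $\phi_{sr+j}(t)=t^sv_{1,j+1}(t)$ for $0\leqslant j<r$. The polynomials on the step line are
\[
P_{(r+1)N+\ell}(x)=x^\ell P_N^{[\ell]}(x^{r+1}),\qquad0\leqslant\ell\leqslant r,
\]
where $P_N^{[\ell]}$ is the type II polynomial of the space
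\[
V_N^{[\ell]}=\operatorname{span}\{\phi_\ell,\phi_{\ell+1},\ldots,\phi_{\ell+N-1}\}.
\]
This is the orthogonality relation of \cite[Section 2]{LGMD}, obtained by discarding the conditions that hold by symmetry. Let $K_N^{[\ell]}$ be the kernel of this space.

\begin{corollary}\label{cor:star}
Let $\xi=x_0^{r+1}\in\Delta^\circ$, with $x_0>0$, satisfy \eqref{D}. Suppose that $\lambda_N=fK_N^{[\ell]}(\xi,\xi)\to\infty$; this holds if $\int\e^{\varepsilon\sqrt t}\dd\mu<\infty$ for some $\varepsilon>0$. Then the conclusions of Theorem \ref{thm:main} hold for $V_N^{[\ell]}$. In particular, consecutive zeros of $P_{(r+1)N+\ell}$ near $x_0$ are at distance
\[
\frac{1+o(1)}{(r+1)\,x_0^{\,r}\,\lambda_N},
\]
and the same is true on the other rays of the star.
\end{corollary}

\begin{proof}
At level $k$ put $m=r-k+1$ and $\phi^{(k)}_{sm+i}=t^sv_{k,k+i}$ for $0\leqslant i<m$. We show by downward induction on $k$ that every block of consecutive functions $\phi^{(k)}_l$ is a Chebyshev system on $\Delta_k^\circ$. For $k=r$ a block consists of consecutive monomials.

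Consider a block that starts at the index $\ell$, and let $d=\lceil\ell/m\rceil$. Its monomials are $t^d,\ldots,t^{d+p-1}$ for some $p\geqslant0$. Each of its other members has an index $sm+i$ with $i\geqslant1$ and $d-1\leqslant s\leqslant d+p-1$. Such a member equals
\[
t^d\cdot t^{e}\int\frac{v_{k+1,k+i}(u)\dd\sigma_{k+1}(u)}{t-u},\qquad e=s+1-d\in\{0,\ldots,p\}.
\]
The corresponding functions $u^ev_{k+1,k+i}=u^{1-d}\phi^{(k+1)}_{s(m-1)+i-1}$ have consecutive indices. By the induction hypothesis they form a Markov system. So Lemma \ref{lem:step} applies to the block divided by $t^d$, and the induction is complete.

For $k=1$ and $\ell\leqslant r$ we have $d\in\{0,1\}$, and the lemma shows that $t^{-d}V_N^{[\ell]}$ is reducible with respect to $t^d\mu$. Now use Remark \ref{rem:theta}, and apply Proposition \ref{prop:infty} to $t^d\mu$.
\end{proof}

\subsubsection{Particular cases}

For the threefold symmetric families of \cite{LVA}, with weights $\mathcal U_0$ and $\mathcal U_1$, the measure $\mu$ is the image of $\mathcal U_0(x)\dd x$ under $t=x^3$, and $v_{1,2}=x\,\mathcal U_1/\mathcal U_0$. Up to a constant factor, $v_{1,2}(t)/t$ equals
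\[
\frac{K_{2/3}\big(\tfrac23\sqrt t\big)}{\sqrt t\,K_{1/3}\big(\tfrac23\sqrt t\big)}\qquad\text{and}\qquad\frac{\mathbf U\big(c+1,\tfrac53;t\big)}{\mathbf U\big(c,\tfrac23;t\big)}
\]
for the Airy family and for the family $\mathrm B_1$ with parameter $3c$, respectively. Here $K_\nu$ is the modified Bessel function and $\mathbf U$ is Kummer's function of the second kind. Both quotients are Cauchy transforms of positive densities on the negative axis, the first by \cite{Ism} and the second, for $c>0$, by \cite{IK}. In both cases $\mu$ has a positive continuous density on $(0,\infty)$ and satisfies the exponential bound. So Corollary \ref{cor:star} holds at every $x_0>0$.

Next take $\dd\sigma_k=|u|^{1/r-1}\dd u$ on the whole half-line for $k\geqslant2$. Then $v_{k,j}$ is a multiple of $|t|^{(j-k)/r}$, and $\phi_l$ is a multiple of $t^{l/r}$. The ensemble of $V_N^{[0]}$ is the Muttalib--Borodin ensemble \cite{Bor}, which is proportional to
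\[
\prod_{i<j}(t_j-t_i)\big(t_j^{1/r}-t_i^{1/r}\big)\dd\mu(t_1)\cdots\dd\mu(t_N).
\]
Corollary \ref{cor:star} gives the sine process for this ensemble with a general measure $\mu$.

\subsection{Case III: the Cauchy two-matrix model}\label{sub:cauchy}

Let $\mu$ and $\sigma$ be measures with infinite support on $[0,\infty)$ and $(-\infty,0]$, without atoms at $0$. Assume that all their moments and all the integrals $\iint t^i|u|^j(t-u)^{-1}\dd\mu(t)\dd\sigma(u)$ are finite. The eigenvalues in the model of Bertola, Gekhtman and Szmigielski \cite{BGS09} have a joint law proportional to
\[
\frac{\prod_{i<j}(t_j-t_i)^2(u_j-u_i)^2}{\prod_{i,j}(t_i-u_j)}\prod_{i=1}^N\dd\mu(t_i)\dd\sigma(u_i).
\]
By Cauchy's determinant and Andr\'eief's identity, the marginal law of $t_1,\ldots,t_N$ is \eqref{ensemble}, with $V$ spanned by $\int u^i(t-u)^{-1}\dd\sigma(u)$ for $0\leqslant i<N$. This space is reducible by Lemma \ref{lem:step}, with $p=0$ and $g_i=u^{i-1}$.

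\begin{corollary}
At every $\xi>0$ where \eqref{D} holds and $K(\xi,\xi)\to\infty$, the rescaled eigenvalues $t_1,\ldots,t_N$ converge to the sine process. The zeros of the corresponding Cauchy biorthogonal polynomials are asymptotically equally spaced near $\xi$. The measure $\sigma$ is arbitrary and may depend on $N$.
\end{corollary}

\begin{remark}
In all three cases the first measure is fixed and $\xi$ is an interior point. Theorem \ref{thm:main} says nothing about the edges of the support or the center of the star. It expresses the spacing through the mean density $fK(\xi,\xi)$, and it does not evaluate the growth of that density, which depends on the global behavior of the measures.
\end{remark}

\end{document}
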